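# Power concavity of Dirichlet ground states and the critical exponent 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be the first Dirichlet eigenfunction of a convex domain in $\mathbb R^n$, with eigenvalue $\lambda$ and diameter $D$. We prove that $u^{1/\nu}$ is concave for $\nu=\sqrt{3\lambda}\,D$, and that this is optimal up to a factor $4/3$ in every dimension $n\ge2$. This determines the sharp order of the scaling threshold for $\alpha$-logconcavity for every $\alpha<2/3$. At $\alpha=2/3$ the behaviour changes: $u$ is $2/3$-logconcave under a universal $L^2$ normalization. We also answer negatively a question of Crasta and Fragalà, and prove power concavity for the Ornstein–Uhlenbeck operator.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, bounded and convex, with diameter $D$. Let $\lambda$ and $u>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta$, with $\max u=1$. Put $\delta=\sqrt\lambda\,D\ge\pi$. For $0<\alpha<1$ define
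$$a_\alpha(\Omega)=\inf\{a\ge0:\ (a-\log u)^\alpha\text{ is convex in }\Omega\}.$$
Thus $-(-\log\kappa u)^\alpha$ is concave for $\kappa\le e^{-a_\alpha}$. This is the $\alpha$-logconcavity of Ishige, Salani and Takatsu [IST].

### Previous results

Brascamp and Lieb [BL] proved that $v=-\log u$ is convex. Andrews and Clutterbuck [AC] proved that $\nabla^2v\ge\pi^2/D^2$, also in the presence of a convex potential. Crasta and Fragalà [CF] proved
$$a_{1/2}\le\tfrac32\left(\delta^2/\pi^2-1\right), \tag{1.1}$$
and asked whether $a_{1/2}=0$ for every convex domain [CF, Remark 2]. Qin, Sun and Wang [QSW, Theorem 1.2] treated all $\alpha\le1/2$. For $n\ge2$ their bound is
$$a_\alpha\le(1-\alpha)\,2^{2/\alpha-1}\,\delta^2/\pi^2 . \tag{1.2}$$
They also treated the Ornstein–Uhlenbeck operator. Both bounds are quadratic in $\delta$, and (1.2) blows up as $\alpha\to0$.

### New results

For $\nu>0$ and $a\ge0$, differentiation gives
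$$\begin{aligned}u^{1/\nu}\text{ is concave}&\iff\nabla v\otimes\nabla v\le\nu\,\nabla^2v,\\ (a+v)^\alpha\text{ is convex}&\iff(1-\alpha)\nabla v\otimes\nabla v\le(a+v)\nabla^2v.\end{aligned} \tag{1.3}$$
Hence concavity of $u^{1/\nu}$ implies $a_\alpha\le(1-\alpha)\nu$ for all $\alpha$ at once.

**Theorem 1.** *Let $\psi=u/\|u\|_{2}$, and set*
$$w(x)^2=\int_\Omega|x-y|^2\psi(y)^2\,dy\le D^2,\qquad M=\Big(\frac{3e\lambda}{2\pi n}\Big)^{n/4}.$$
*Then $\psi\le M$ and*
$$\nabla v\otimes\nabla v\le\min\Big\{\sqrt{3\lambda}\,w,\ 3\log\frac M\psi\Big\}\,\nabla^2v\quad\text{in }\Omega. \tag{1.4}$$
*Consequently:*

*(a) The function $u^{1/(\sqrt3\,\delta)}$ is concave, and $a_\alpha\le\sqrt3\,(1-\alpha)\,\delta$ for every $\alpha\in(0,1)$.*

*(b) The function $(\log(M/\psi))^{2/3}$ is convex, and $a_\alpha\le\frac n2\log(3\delta/n)$ for every $\alpha\in[2/3,1)$.*

**Theorem 2.** *For each $n\ge2$ there are convex domains $\Omega_m\subset\mathbb R^n$, with ground states $u_m$ and $\delta_m\to\infty$, such that:*

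*(a) If $u_m^{1/\nu_m}$ is concave, then $\liminf\nu_m/\delta_m\ge\frac34\sqrt3$.*

*(b) For every $\alpha<2/3$, $\liminf a_\alpha(\Omega_m)/\delta_m>0$.*

So in each dimension $n\ge 2$, the worst-case growth of $a_\alpha$ is exactly linear in $\delta$ for $\alpha<2/3$, and at most logarithmic for $\alpha\ge2/3$. In particular, the exponent $2/3$ in Theorem 1(b) cannot be lowered, and the question in [CF] has a negative answer.

Theorem 1(a) improves (1.2) for every domain and every $\alpha\le1/2$. It improves (1.1) once $\delta\ge7.1$, which always holds if $n\ge4$. We do not determine whether the logarithmic growth allowed by Theorem 1(b) actually occurs.

**Theorem 3.** *Let $\lambda,u$ instead be the first Dirichlet eigenpair of $-\Delta+x\cdot\nabla$ in $\Omega$. Put $R=\sup_\Omega|x|$ and $k=\sqrt{7\lambda+n}$. Then $u^{1/\nu}$ is concave for*
$$\nu=\max\Big\{1,\ k^2\min\Big(\frac14,\frac{D^2}2\Big)\Big\}+(2k+R)D .$$

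For this operator, the bound on $a_\alpha$ in [QSW] is at least $(1-\alpha)2^{2/\alpha-1}\max(\lambda,R^2)/\bar\lambda$. Here $\bar\lambda$ is the eigenvalue of the interval $(-D/2,D/2)$, which is exponentially small in $D^2$ for large $D$. Theorem 3 removes the exponential dependence on both $1/\alpha$ and $D$.

### Method

To prove Theorem 1 we run the diffusion with invariant measure $\psi^2dx$ and follow the Hessian of the relative entropy along linearized solutions. The computation is guided by Otto's calculus [O], and by the role of the Fisher information as a potential energy for such flows (see [C]). The curvature of Wasserstein space produces a term of the wrong sign. The main point is that log-concavity absorbs this term, with exactly the constant needed. The proof itself uses no formal Riemannian calculus.

## 2. An inequality for smooth potentials

### 2.1. Setting

In this section $V\ge0$ is smooth on $\mathbb R^n$, its derivatives of order at least two are bounded, and for some $\omega>0$
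$$\nabla^2V\ge2\omega^2,\qquad\nabla V\otimes\nabla V\le2V\,\nabla^2V. \tag{2.1}$$
Let $\lambda$ and $\psi>0$ be the first eigenvalue and the $L^2$-normalized ground state of $-\Delta+V$. Set
$$v=-\log\psi,\quad H=\nabla^2v,\quad d\mu=\psi^2dx,\quad L=\Delta-2\nabla v\cdot\nabla .$$
By [BL, §6], $H\ge\omega$, and $e^{t(\Delta-V)}$ preserves log-concavity. Differentiating $\Delta v=|\nabla v|^2+\lambda-V$ twice gives
$$LH=2H^2-\nabla^2V. \tag{2.2}$$

Call a smooth function *tame* if it and all its derivatives grow at most polynomially in $x$. For functions of $(t,x)$ we require this locally uniformly in $t\ge0$. The Harnack and Schauder estimates on balls of radius $(1+|x|)^{-1}$ show that $v$ is tame.

Call $f_0$ *admissible* if it is tame, nonconstant, and bounded between two positive constants, with $\int f_0\,d\mu=1$ and $f_0\psi$ log-concave. For such $f_0$ put
$$f=e^{tL}f_0,\quad\rho=f\psi^2=e^{-\varphi},\quad g=\log f,\quad G=\nabla g,\quad S=\nabla^2g,\quad K=\nabla^2\varphi=2H-S.$$
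We also write $\rho$ for the probability measure $\rho\,dx$.

The function $f\psi=e^{\lambda t}e^{t(\Delta-V)}(f_0\psi)$ is log-concave, so $H-S\ge0$. Therefore
$$K\ge\omega,\qquad -K\le S\le K. \tag{2.3}$$

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\rho)$ at time $t$. Define
$$\Delta_\rho=\Delta-\nabla\varphi\cdot\nabla=L+G\cdot\nabla,\qquad\mathcal D=\partial_t-G\cdot\nabla .$$

**Lemma 4.** *The function $g$ is tame. If $h_0$ is tame and $\int h_0\,d\mu=0$, there is a unique tame gradient field $Z(t,x)$ such that*
$$-\operatorname{div}(\rho Z)=\psi^2e^{tL}h_0. \tag{2.4}$$

*Proof.* Let $W$ be tame with $\nabla^2W\ge\omega$, and let $T_s$ be the diffusion semigroup of $\Delta-\nabla W\cdot\nabla$. Each $(1+|x|^2)^j$ is a Lyapunov function, so $T_s$ preserves polynomial bounds, uniformly in $s$. Interior Schauder estimates on cylinders of polynomially small size then show that $T_s$ maps tame data to tame solutions. Taking $W=2v$ shows that $f$ and $h=e^{tL}h_0$ are tame. Since $f\ge\inf f_0>0$, so is $g$.

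Two trajectories of this diffusion driven by the same noise approach each other at rate $e^{-\omega s}$. Hence, for tame $F$ with $\int Fe^{-W}=0$,
$$|T_sF(x)|\le Ce^{-\omega s}(1+|x|)^j$$
for some $C,j$. So $\zeta=\int_0^\infty T_sF\,ds$ solves $-(\Delta-\nabla W\cdot\nabla)\zeta=F$. It is tame by the Schauder estimates. Integration by parts shows that tame solutions are unique up to constants.

Take $W=\varphi(t,\cdot)$, $F=h/f$ and $Z=\nabla\zeta$. This gives (2.4), with bounds locally uniform in $t$. Difference quotients of $\zeta$ in $t$ solve equations of the same type with uniformly tame data. Applying the same bounds repeatedly gives tameness in $(t,x)$. ∎

We call these fields $Z$ *Jacobi fields*. They form a vector space, which contains $G$ (take $h_0=-Lf_0$). For each $\xi\in\mathbb R^n$ it also contains a field with $Z(0,\cdot)\equiv\xi$ (take $h_0=-\psi^{-2}\operatorname{div}(\rho_0\xi)$).

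Since $\rho$ has Gaussian decay, tameness justifies all integrations by parts and differentiations under the integral below. In particular $\partial_t\rho=\operatorname{div}(\rho G)$ gives
$$\frac d{dt}\int F\,d\rho=\int\mathcal DF\,d\rho .$$

### 2.2. Evolution along Jacobi fields

For vector fields define
$$\mathcal HX=-\Delta_\rho X+2HX,\qquad q(X,X')=\langle\mathcal HX,X'\rangle=\int\big(\nabla X:\nabla X'+2H(X,X')\big)d\rho,$$
and write $q(X)=q(X,X)$. For a function $\chi$,
$$\mathcal H\nabla\chi=-\nabla L\chi-(\nabla^2\chi)G. \tag{2.5}$$
Let $\Pi$ be the orthogonal projection in $L^2(\rho;\mathbb R^n)$ onto the closure of $\{\nabla\chi:\chi\in C_c^\infty\}$. Its range contains all tame gradients.

**Lemma 5.** *Let $Z$ be a Jacobi field. Let $A=\nabla Z$, a symmetric matrix, and put $Y=\Pi\mathcal HZ$ and $C=(1-\Pi)(AG)$. Then*
$$\frac d{dt}\langle G,Z\rangle=-2q(G,Z), \tag{2.6}$$
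$$\frac d{dt}q(Z)=-\|Y\|^2+3\|C\|^2-\int\Big(|\nabla^2Z|^2+3\operatorname{tr}(AKA)+2\nabla^2V(Z,Z)\Big)d\rho. \tag{2.7}$$

*Proof.* For $\chi\in C_c^\infty$, (2.4) says $\langle\nabla\chi,Z\rangle=\int\chi\,e^{tL}h_0\,d\mu$. Differentiating in $t$ gives
$$\langle\nabla\chi,\mathcal DZ\rangle-\langle(\nabla^2\chi)G,Z\rangle=\langle\nabla L\chi,Z\rangle .$$
By (2.5) this means $\Pi\mathcal DZ=-\Pi\mathcal HZ$. Applying this to both $Z$ and $G$ proves (2.6).

Since $\partial_tZ$ is a gradient, $(1-\Pi)\mathcal DZ=-C$. By (2.5), also $(1-\Pi)\mathcal HZ=-C$. Thus
$$\mathcal HZ=Y-C,\qquad\mathcal DZ=-Y-C.$$
Using $\mathcal D\partial_iZ=\partial_i\mathcal DZ+\sum_jS_{ij}\partial_jZ$, we obtain
$$\frac d{dt}q(Z)=-2\|Y\|^2+2\|C\|^2+2\int\Big(\operatorname{tr}(ASA)-(G\cdot\nabla H)(Z,Z)\Big)d\rho. \tag{2.8}$$

We now expand $\|\mathcal HZ\|^2$. Bochner's formula and integration by parts give
$$\|\Delta_\rho Z\|^2=\int\big(|\nabla^2Z|^2+\operatorname{tr}(AKA)\big)d\rho,$$
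$$-4\langle\Delta_\rho Z,HZ\rangle=\int\big(4\operatorname{tr}(AHA)-2(\Delta_\rho H)(Z,Z)\big)d\rho .$$
By (2.2), $\Delta_\rho H=2H^2-\nabla^2V+G\cdot\nabla H$. The $H^2$ term cancels $4\|HZ\|^2$, so
$$\|Y\|^2+\|C\|^2=\int\Big(|\nabla^2Z|^2+\operatorname{tr}\big(A(K+4H)A\big)+2\nabla^2V(Z,Z)-2(G\cdot\nabla H)(Z,Z)\Big)d\rho .$$
Use this to eliminate $G\cdot\nabla H$ from (2.8). Since $K+4H-2S=3K$, we get (2.7). ∎

The next lemma absorbs the positive term in (2.7). Its proof is the weighted $L^2$ method of Hörmander [H], applied to real $2$-forms.

**Lemma 6.** *For every $c\in\mathbb R$,*
$$\|C\|^2\le\int\operatorname{tr}\big((A-c)K(A-c)\big)d\rho .$$

*Proof.* We sum over repeated indices. The adjoints $\partial_i^*=-\partial_i+\partial_i\varphi$ commute with each other, and $[\partial_j,\partial_i^*]=K_{ij}$. For a vector field $\Phi\in C_c^\infty$ put
$$\Theta_{ij}=\partial_i\Phi_j-\partial_j\Phi_i,\qquad(\mathcal R\Phi)_j=\partial_i^*\Theta_{ij}.$$
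Then $\mathcal R\Phi$ is orthogonal to gradients, and
$$\mathcal R\Phi+\nabla(\partial_i^*\Phi_i)=(-\Delta_\rho+K)\Phi.$$

Suppose $X\in L^2(\rho)$ is orthogonal to all gradients and to all $\mathcal R\Phi$. Then $X$ is a smooth solution of $(-\Delta_\rho+K)X=0$. Testing with $\chi^2X$ gives $\omega\|\chi X\|^2\le\|\,|\nabla\chi|X\|^2$ for every cutoff $\chi$, so $X=0$. Hence the fields $\mathcal R\Phi$ are dense in $\ker\Pi$.

Put $T_{lij}=\partial_l\Theta_{ij}$. Squaring the identity $T_{lij}-T_{ilj}=-T_{jli}$ and summing gives $T_{lij}T_{ilj}=\frac12|T|^2\ge0$. Therefore
$$\|\mathcal R\Phi\|^2=\int\big(T_{lij}T_{ilj}+K_{il}\Theta_{ij}\Theta_{lj}\big)d\rho\ge\int\operatorname{tr}(\Theta^{\mathsf T}K\Theta)\,d\rho .$$
Both $\partial_iA_{jl}$ and $S_{ij}$ are symmetric in $i,j$, so
$$\langle C,\mathcal R\Phi\rangle=\int\partial_i(A_{jl}G_l)\,\Theta_{ij}\,d\rho=\int\big(S(A-c)\big)_{ij}\Theta_{ij}\,d\rho .$$
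By (2.3), $|S(a,b)|\le K(a,a)^{1/2}K(b,b)^{1/2}$ for all vectors $a,b$. Apply this to the columns of $A-c$ and $\Theta$, and use Cauchy–Schwarz:
$$|\langle C,\mathcal R\Phi\rangle|\le\Big(\int\operatorname{tr}\big((A-c)K(A-c)\big)d\rho\Big)^{1/2}\|\mathcal R\Phi\| .$$
The lemma follows by density. ∎

Set
$$I(t)=\|G\|^2,\qquad\Lambda=4\lambda+8\|f_0\|_\infty\int V\,d\mu .$$
Since $e^{tL}$ is injective, $f(t,\cdot)$ is never constant, so $I>0$. By (2.6), $I'=-2q(G)\le-4\omega I$. Thus $I$ decays exponentially.

**Lemma 7.** *Every Jacobi field satisfies*
$$\frac d{dt}q(Z)\le-q(G,Z)^2\Big(\frac1I+\frac3{I+\Lambda}\Big).$$

*Proof.* Put
$$J=\int\operatorname{tr}K\,d\rho=\int|\nabla\varphi|^2d\rho,\quad U=\int V\,d\rho,\quad b=\int\operatorname{tr}(KA)\,d\rho,\quad s=\langle\nabla V,Z\rangle .$$
By (2.1), $s^2\le2U\int\nabla^2V(Z,Z)\,d\rho$. So (2.7) and Lemma 6 with $c=b/J$ give
$$\frac d{dt}q(Z)\le-\|Y\|^2-\frac{3b^2}J-\frac{s^2}U. \tag{2.9}$$

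Since $g=2v-\varphi$, the equation for $v$ gives
$$-Lg-\tfrac12|G|^2=\Delta\varphi-\tfrac12|\nabla\varphi|^2+2V-2\lambda .$$
Integrating this against $\rho$ yields $I=J+4U-4\lambda$. Taking its gradient and using (2.5) yields $\mathcal HG=\Delta_\rho\nabla\varphi+2\nabla V$, so $q(G,Z)=-b+2s$. By Cauchy–Schwarz,
$$\frac{3b^2}J+\frac{s^2}U\ge\frac{3q(G,Z)^2}{J+12U}.$$
Since $f\le\|f_0\|_\infty$, we have $J+12U=I+4\lambda+8U\le I+\Lambda$. Finally, $q(G,Z)^2=\langle G,Y\rangle^2\le I\|Y\|^2$. Inserting these bounds in (2.9) proves the lemma. ∎

### 2.3. The integrated inequality

For $\xi\in\mathbb R^n$ define
$$E(\xi)=\int\big(2\nabla v\cdot\xi-H(\xi,\xi)\big)d\rho_0,\qquad w_0^2=\iint|y-z|^2\,d\rho_0(y)\,d\mu(z).$$

**Proposition 8.** *For admissible $f_0$, all $\xi$ and all $T>0$,*
$$E(\xi)\le\tfrac12\sqrt{3\Lambda}\;w_0, \tag{2.10}$$
$$E(\xi)\le\big(\tfrac32\Lambda+3\lambda\big)T-\tfrac{3n}4\log(8\pi T)+3\log\int f_0\psi\,dx. \tag{2.11}$$

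*Proof.* Let $Z$ be the Jacobi field with initial value $\xi$, and set
$$\mathcal N(t)=\max_{c\in\mathbb R}\big\{2\langle G,Z+cG\rangle-q(Z+cG)\big\}.$$
Since $q(G)>0$, the function $\mathcal N$ is differentiable. Its derivative is obtained by freezing the maximizing $c$.

For that $c$, the Jacobi field $X=Z+cG$ satisfies $q(G,X)=I$ at the time considered. By (2.6) and Lemma 7,
$$\mathcal N'\ge-4I+I+\frac{3I^2}{I+\Lambda}=-\frac{3I\Lambda}{I+\Lambda}.$$
Since $q(X)\ge2\omega\|X\|^2$, we have $\mathcal N\le I/(2\omega)\to0$ as $t\to\infty$. Since $\int G\,d\rho=2\int\nabla v\,d\rho$, the choice $c=0$ gives $\mathcal N(0)\ge2E(\xi)$. Hence, for any measurable $\theta:[0,\infty)\to[0,1]$,
$$E(\xi)\le\frac32\int_0^\infty\frac{I\Lambda}{I+\Lambda}\,dt\le\frac32\int_0^\infty\big(\theta^2I+(1-\theta)^2\Lambda\big)dt. \tag{2.12}$$

The entropy $\mathcal E(t)=\int f\log f\,d\mu$ satisfies $\mathcal E'=-I$ and tends to $0$. Since $\mu$ is log-concave, the flow satisfies the evolution variational inequality [AGS, Chapter 11]
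$$\tfrac12\tfrac d{dt}W_2^2(\rho_t,\mu)\le-\mathcal E(t)\quad\text{for a.e. }t,$$
where $W_2$ is the quadratic Wasserstein distance. Consequently
$$\int_0^\infty tI\,dt=\int_0^\infty\mathcal E\,dt\le\tfrac12W_2^2(\rho_0,\mu)\le\tfrac12w_0^2 .$$
With $\theta=\min(1,\sqrt{t/T})$, (2.12) gives $E(\xi)\le\frac32\big(\frac{w_0^2}{2T}+\frac{\Lambda T}6\big)$. Minimizing over $T$ proves (2.10).

With $\theta=\mathbf 1_{t>T}$, (2.12) gives $E(\xi)\le\frac32(\Lambda T+\mathcal E(T))$. Since $V\ge0$, we have $f(T)\psi\le e^{\lambda T}e^{T\Delta}(f_0\psi)$. The inequalities of Jensen and Young then give
$$\mathcal E(T)\le\log\int f(T)^2\psi^2\,dx\le2\lambda T-\tfrac n2\log(8\pi T)+2\log\int f_0\psi\,dx .$$
This proves (2.11). ∎

## 3. Proof of Theorem 1

Fix $x\in\Omega$. We take three successive limits in Proposition 8. For this we integrate by parts to write
$$E(\xi)=-\int\big(2f_0\,\psi\,\partial_\xi\psi+2f_0(\partial_\xi\psi)^2+\psi\,\partial_\xi\psi\,\partial_\xi f_0\big)dy. \tag{3.1}$$

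**Step 1: Gaussian data.** Fix $\tau>0$. For $j\ge1$ choose a smooth function $\vartheta_j$ on $[0,\infty)$ that equals $r^2/2$ for $r\le j$, is constant for large $r$, and satisfies $0\le\vartheta_j'\le r$ and $\vartheta_j''\ge-\tau\omega$.

The function $\gamma_j(y)=\exp(-\vartheta_j(|y-x|)/\tau)$ satisfies $\nabla^2\log\gamma_j\le\omega\le H$. So $\gamma_j/\int\gamma_j\,d\mu$ is admissible. By dominated convergence as $j\to\infty$, (2.10) and (2.11) also hold for
$$f_0=\gamma\Big/\!\int\gamma\,d\mu,\qquad\gamma(y)=e^{-|y-x|^2/2\tau}.$$

**Step 2: the Dirichlet problem.** Let $d=\operatorname{dist}(\cdot,\Omega)$, and let $\eta_k\ge0$ be an even mollifier supported in $B_{1/k}$. Put
$$V_k=k\,(d^2*\eta_k)+|y|^2/k .$$
Since $\nabla d^2$ is Lipschitz, the derivatives of $V_k$ of order at least two are bounded. The function $\sqrt{V_k}$ is an $L^2$ norm of nonnegative convex functions, so it is convex. Thus (2.1) holds with $\omega=k^{-1/2}$. Moreover $V_k\ge kd^2$, and $V_k\to0$ uniformly on $\Omega$.

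Let $\lambda_k,\psi_k$ be the first eigenpair of $-\Delta+V_k$. From now on $\lambda,\psi$ again denote the Dirichlet eigenpair of $\Omega$. Testing with $\psi$ gives $\limsup\lambda_k\le\lambda$. So $\psi_k$ is bounded in $H^1(\mathbb R^n)$ and $\int d^2\psi_k^2\to0$.

Hence $(\psi_k)$ is precompact in $L^2$. Each limit point has norm one and vanishes outside $\Omega$, so it lies in $H_0^1(\Omega)$. Lower semicontinuity and the simplicity of $\lambda$ now give
$$\lambda_k\to\lambda,\qquad\psi_k\to\psi\ \text{ in }H^1(\mathbb R^n),\qquad\int V_k\psi_k^2\to0 .$$
The second moments of $\psi_k^2$ also converge, because $\int d^2\psi_k^2\to0$.

For fixed $\tau$ we can therefore pass to the limit, using (3.1). So (2.10) and (2.11) hold for the Dirichlet ground state, with $\Lambda=4\lambda$ and with $E(\xi)$ given by (3.1).

**Step 3: $\tau\to0$.** The function $\psi\in H^1$ is smooth and positive near $x$. Away from $x$, both $f_0$ and $\nabla f_0$ tend to zero uniformly. Hence
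$$E(\xi)\to2\nabla v(x)\cdot\xi-\nabla^2v(x)(\xi,\xi),\qquad w_0\to w(x),\qquad\int f_0\psi\to\frac1{\psi(x)} .$$
For $T=n/(12\lambda)$ we have $9\lambda T-\frac{3n}4\log(8\pi T)=3\log M$. We conclude that
$$2\nabla v(x)\cdot\xi-\nabla^2v(x)(\xi,\xi)\le\min\Big\{\sqrt{3\lambda}\,w(x),\ 3\log\frac M{\psi(x)}\Big\}\quad\text{for all }\xi .$$
Taking $\xi=0$ gives $\psi\le M$. Replacing $\xi$ by $s\xi$ and taking the discriminant in $s$ gives (1.4).

By (1.3), part (a) and the convexity statement in (b) follow. We also get $a_\alpha\le\log(M\|u\|_2)$ for $\alpha\ge2/3$. The isodiametric inequality gives
$$\|u\|_2^2\le|\Omega|\le(2\pi e/n)^{n/2}(D/2)^n .$$
Hence $\log(M\|u\|_2)\le\frac n2\log\frac{\sqrt3\,e\,\delta}{2n}\le\frac n2\log\frac{3\delta}n$. ∎

## 4. Proof of Theorem 2

First let $n=2$. For $m\ge3$ consider the truncated sector
$$\Omega_m=\{r<1,\ |\theta|<\pi/2m\}\cap\{x_1>1/2\}.$$
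It is convex, and its diameter tends to $1/2$. The Poincaré inequality in $\theta$ gives $\lambda_m\ge m^2$. Test functions $\chi(r)\cos m\theta$ supported near $r=1$ then give $\lambda_m/m^2\to1$. So $\delta_m\sim m/2$.

**Claim.** For $1/2<r<1$,
$$v_m(r):=-\frac1m\log u_m(r,0)\longrightarrow\phi(r):=\int_r^1\sqrt{s^{-2}-1}\,ds. \tag{4.1}$$

*Proof of the claim.* Extend $u_m$ by zero, so that $-\Delta u_m\le\lambda_mu_m$ weakly. Put
$$F(r)=\int_{-\pi/2m}^{\pi/2m}u_m(r\cos\theta,r\sin\theta)\cos m\theta\,d\theta .$$
Then
$$(rF')'\ge r\,(m^2r^{-2}-\lambda_m)F\quad\text{on }(0,1),$$
with equality for $r>r_m:=1/(2\cos(\pi/2m))$. Since $F=0$ for $r<1/2$, we get $F'\ge0$ for $r<m/\sqrt{\lambda_m}$.

So on $(r_m,m/\sqrt{\lambda_m})$ the function $z=F'/(mF)$ is nonnegative and solves
$$z'=m\big(r^{-2}-\lambda_m/m^2-z^2\big)-z/r .$$
Let $z_*=\sqrt{r^{-2}-1}$ and $\varepsilon=z-z_*$. On any $[r_0,r_1]\subset(1/2,1)$,
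$$\varepsilon'=-\big(m(z+z_*)+1/r\big)\varepsilon+o(m),$$
uniformly. Since $z+z_*\ge|\varepsilon|$, this gives $|\varepsilon|'\le-m\varepsilon^2+o(m)$. By comparison, $|\varepsilon(r)|\le o(1)+1/(m(r-r_0))$. Thus $z\to z_*$ locally uniformly on $(1/2,1)$.

The function $u_m$ is log-concave and even in $x_2$, so $u_m(x_1,x_2)\le u_m(x_1,0)$. Combined with Harnack's inequality on discs of radius comparable to $1/m$, this shows that $mF(r)/u_m(r,0)$ stays between two positive constants as $m\to\infty$, for each fixed $r$. Hence
$$v_m-v_m(3/4)\to\phi-\phi(3/4)\quad\text{pointwise.}$$
For convex functions on a bounded interval, pointwise convergence implies convergence of the infima. Since $\inf v_m=0=\inf\phi$, (4.1) follows. ∎

**Proof of (a).** Suppose $\liminf\nu_m/m<\sigma<\infty$. Along a subsequence $e^{-v_m/\sigma}$ is concave, so $e^{-\phi/\sigma}$ is concave. Therefore
$$\sigma\ge\phi'^2/\phi''=(1-r^2)^{3/2}\quad\text{on }(1/2,1).$$
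Letting $r\to1/2$ gives $\sigma\ge3\sqrt3/8$. Since $\delta_m\sim m/2$, (a) follows.

**Proof of (b).** Suppose $a_\alpha(\Omega_m)/m\to0$ along a subsequence. By (4.1), $\phi^\alpha$ is convex. It vanishes at $r=1$, so $\phi^\alpha=O(1-r)$ as $r\to1$. But $\phi\sim\frac{2\sqrt2}3(1-r)^{3/2}$, which forces $\alpha\ge2/3$.

For $n>2$ use $\Omega_m\times(0,m^{-1/2})^{n-2}$. Again $\delta_m\sim m/2$, and the ground state restricted to the central planar slice is $u_m$. ∎

## 5. Proof of Theorem 3

Exhaust $\Omega$ by smooth domains with positively curved boundary. The eigenvalues converge, and the normalized eigenfunctions converge locally uniformly. So we may assume that $\Omega$ is such a domain.

Normalize $\max u=1$, and put $v=-\log u$, $p=\nabla v$, $H=\nabla^2v$. We use two known facts.

- $H>0$ in $\Omega$. See [Q], or [SW] as recalled in [QSW, Remark 2.3].
- $H\ge\pi^2/D^2-\frac12$. This is the estimate of [AC] applied to $ue^{-|x|^2/4}$, the ground state of $-\Delta+|x|^2/4$.

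Let $N=H^{-1}(p,p)$. By (1.3) we must show that $N\le\nu$.

**Boundary behaviour.** For $\sigma>1$,
$$u\,(H-p\otimes p/\sigma)=-\nabla^2u+(1-1/\sigma)\nabla u\otimes\nabla u/u .$$
On $\partial\Omega$ we have $\nabla u\ne0$, and $-\nabla^2u$ is positive definite on tangent vectors. So this matrix is positive definite near $\partial\Omega$. Hence $\limsup_{x\to\partial\Omega}N\le1$.

**A differential inequality.** We have $\Delta v=|p|^2+x\cdot p+\lambda$. With $L=\Delta-(2p+x)\cdot\nabla$ it follows that
$$Lv=\lambda-|p|^2,\quad Lp=p,\quad LH=2H^2+2H,\quad L\tfrac{|x|^2}2=n-2x\cdot p-|x|^2 .$$
Fix $x$, and put $z=H(x)^{-1}p(x)$ and $Z(y)=z-(y-x)$. The function $2p\cdot Z-H(Z,Z)$ touches $N$ from below at $x$. Hence, at $x$,
$$LN\ge2Lp\cdot z-(LH)(z,z)+4\nabla\Delta v\cdot z-6\Delta v .$$
Since $Hz=p$ and $\nabla\Delta v\cdot z=2|p|^2+x\cdot p+N$, this reads
$$LN\ge4N-6\lambda-2x\cdot p .$$

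**Maximum principle.** Let
$$F(s)=\frac{2kD\,s}{2kD+s},\qquad\Psi=N-\frac{|x|^2}2-F(v).$$
For $s\ge0$ we have $0\le F\le2kD$, $0<F'\le1$ and $F''<0$. By convexity $v\le D|p|$, so $F'(v)\ge(2k/(2k+|p|))^2$. Therefore
$$L\Psi\ge4N-6\lambda-n+F'(v)(|p|^2-\lambda)\ge4N-k^2+\Big(\frac{2k|p|}{2k+|p|}\Big)^2 .$$

At an interior maximum of $\Psi$ this forces $N\le k^2/4$ and $|p|\le2k$. If $D^2\le1/2$, then $H\ge8/D^2$, so also $N\le k^2D^2/2$ at that point. Thus $N\le k^2\min(1/4,D^2/2)$ at an interior maximum.

If there is no interior maximum, $\sup\Psi$ is approached at the boundary, where $\limsup N\le1$. The oscillation of $|x|^2/2+F(v)$ over $\Omega$ is at most $(R+2k)D$. In both cases $N\le\nu$ throughout $\Omega$. ∎
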